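\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Harmonic Polynomials of Type B]{Harmonic Polynomials of Type B:\\ Arbitrary Rank and Orthonormal Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_1,\ldots,T_N$ be the Dunkl operators of the hyperoctahedral group. Dunkl found the harmonic polynomials killed by $T_i$ for $i>2$. He asked for the extension to $i>r$, and for orthogonal bases on the sphere, the ball and the simplex. We give a basis for every $r$ by means of one generating function and a Rodrigues formula. We also construct orthonormal bases on all three domains, for every $N$, every degree and all nonnegative parameters. On the ball and the simplex they are finite sums. On the sphere they are geometric operator series, which terminate in degrees at most $N$. Finally we prove that the invariant spherical harmonics do not, in general, have an orthonormal basis in the closed form available on the ball.
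\end{abstract}

\maketitle

\section{Introduction}

The weight function of type $B_N$ gives rise to orthogonal polynomials on $\mathbf R^N$, on the sphere, on the ball and on the simplex. On $\mathbf R^N$ the nonsymmetric Jack polynomials supply an orthogonal basis \cite{BF,D6}. On the other three domains the usual constructions start from an orthogonal basis of harmonic polynomials. As a step toward such a basis, Dunkl \cite{DP} wrote down the harmonic polynomials annihilated by $T_3,\ldots,T_N$. He left two problems. The first is to extend his generating functions to the harmonic polynomials annihilated by $T_{r+1},\ldots,T_N$, even for $r=3$. The second is to find the orthogonal bases.

Dunkl later treated the planar case in type $A$ \cite{DA}, and found a non-orthogonal basis of the $B_N$-invariant harmonics when the interaction parameter is zero \cite{DS}. For a general reflection group, Xu gave a non-orthogonal basis of Maxwell type \cite{X2} (see \cite{DLOV} for monogenics), and a procedure which orthonormalizes by a matrix computation in each degree \cite{X1}. As far as we know, for $N\ge3$ and general parameters, orthogonal bases have been obtained only by orthogonalizing against a Gram matrix.

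We answer the first problem for all $r$. Abstractly, the space in question is the image of the ordinary harmonics in $r$ variables under the intertwining operator, which is analyzed in \cite{D5}. What is new is a formula for the coefficients in Dunkl's $p$-basis. It needs no Jack polynomials and no division into cases. Our generating function is a type-$B$ form of the kernel used in \cite{S,D5}, and the formula is modeled on the inversion of the Laplace transform of Baker and Forrester \cite{BF}.

For the second problem we carry the Jack basis over by explicit isometries. On the ball and the simplex this bypasses the choice of a harmonic basis and gives a closed form. On the sphere we use the feedback construction for unitary colligations, a classical device of operator theory (see \cite{NF,Sa}). It gives an orthonormal basis with at most one extra denominator in each degree. We show, by means of a point of infinite order on an elliptic curve, that for invariant harmonics there is in general no closed form.

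\section{Overview of Results}

Let $N\ge2$ and $k,k_1\ge0$. Write $\sigma_i$ for the change of sign of $x_i$. For $\epsilon=\pm1$ write $\sigma_{ij}^\epsilon$ for the reflection which replaces $(x_i,x_j)$ by $(\epsilon x_j,\epsilon x_i)$. These generate the group $W_N$, and
\[
T_i=\frac{\partial}{\partial x_i}+k_1\frac{1-\sigma_i}{x_i}
+k\sum_{j\ne i}\sum_{\epsilon=\pm1}\frac{1-\sigma^\epsilon_{ij}}{x_i-\epsilon x_j},
\qquad \Delta_B=\sum_{i=1}^NT_i^2 .
\]
The $T_i$ commute, for any values of the parameters \cite{D1}. Put $y_i=x_i^2$ and
\[
k_2=(N-1)k+k_1+\tfrac12,\qquad t=Nk_2,\qquad
\Omega(x)=\prod_i|x_i|^{2k_1}\prod_{i<j}|x_i^2-x_j^2|^{2k}.
\]
For a partition $\lambda$ let $(z)_\lambda=\prod_i(z-(i-1)k)_{\lambda_i}$. The unit vectors are $\varepsilon_i$, and $\gamma^+$ is the decreasing rearrangement of $\gamma$. Let $\mathcal P_n$ be the space of real homogeneous polynomials of degree $n$, let $d_n=\dim\mathcal P_n$ (zero for $n<0$), and set
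\[
\mathcal H_n=\mathcal P_n\cap\ker\Delta_B,\qquad
\mathcal H_n^{(r)}=\{h\in\mathcal H_n:T_ih=0\text{ for }i>r\}.
\]

We use the following facts from \cite[Ch.~5]{DX}. The form $\langle f,g\rangle=f(T)g|_{x=0}$ is a $W_N$-invariant inner product, in which $T_i$ is adjoint to $x_i$. If $\mu_S$ is the probability measure on the unit sphere with density proportional to $\Omega$, then
\begin{equation}\label{sph}
\langle f,g\rangle=2^n(t)_n\int fg\,d\mu_S\qquad(f\in\mathcal H_m,\ g\in\mathcal H_n).
\end{equation}
For $h\in\mathcal H_m$,
\begin{equation}\label{sl2}
\Delta_B(|x|^{2j}h)=4j(t+m+j-1)|x|^{2j-2}h,\quad
\bigl\||x|^{2j}h\bigr\|^2=4^jj!(t+m)_j\|h\|^2 .
\end{equation}
Each $f\in\mathcal P_n$ is the orthogonal sum $\sum_{j\le n/2}|x|^{2j}\pi_jf$, where $\pi_jf\in\mathcal H_{n-2j}$ is
\begin{equation}\label{proj}
\pi_jf=\frac1{4^jj!(t+n-2j)_j}\sum_{0\le i\le n/2-j}
\frac{|x|^{2i}\Delta_B^{i+j}f}{4^ii!(2-t-n+2j)_i}.
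\end{equation}

\subsection{The harmonic polynomials of rank $r$:}
Fix $r$ with $2\le r\le N$. Let $D_1,\ldots,D_r$ be the Dunkl operators of type $B_r$ in variables $\xi_1,\ldots,\xi_r$, with $(k,k_1)$ replaced by $(k,k_1-k)$. Put $\theta=|\xi_1\cdots\xi_r|$ and $\nu=2(N-r+1)k$.

\begin{definition}
For $\alpha\in\mathbf Z_+^r$ define $p_\alpha\in\mathcal P_{|\alpha|}$ by the expansion, valid when $\min|w_a|>\max|x_i|$,
\[
F(x;w)=\prod_{a=1}^r\Bigl\{\Bigl(1-\frac{x_a}{w_a}\Bigr)^{-1}
\prod_{i=1}^N\Bigl(1-\frac{x_i^2}{w_a^2}\Bigr)^{-k}\Bigr\}
=\sum_\alpha p_\alpha(x)w^{-\alpha}.
\]
For any integer $m$ with $2m\ge\max_a\alpha_a$ let
\begin{equation}\label{rod}
c_\alpha(\xi)=\frac{\theta^{-\nu}\,D_1^{2m-\alpha_1}\cdots D_r^{2m-\alpha_r}\,\theta^{\nu+2m}}
{4^{rm}(Nk+1)_{(m^r)}(k_2)_{(m^r)}} .
\end{equation}
\end{definition}

Modulo $\xi_1^2+\cdots+\xi_r^2$, a polynomial $q(\xi)$ is a unique combination of the monomials $\xi^\beta$ with $\beta_r\le1$. Denote its coefficients by $[q]_\beta$.

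\begin{theorem}\label{A}
Each $c_\alpha$ is a homogeneous polynomial of degree $|\alpha|$, independent of $m$. The polynomials
\[
h_\beta=\sum_{|\alpha|=n}[c_\alpha]_\beta\,p_\alpha
\qquad(\beta\in\mathbf Z_+^r,\ |\beta|=n,\ \beta_r\le1)
\]
form a basis of $\mathcal H_n^{(r)}$, and $\langle f,h_\beta\rangle=[f(\xi,0)]_\beta$ for all $f\in\mathcal P_n$. With $h_\beta=0$ when $\beta$ has a negative entry,
\begin{align*}
T_ah_\beta&=h_{\beta-\varepsilon_a}&&\text{if $a<r$, or if $a=r$ and $\beta_r=1$},\\
T_rh_\beta&=-\sum_{a<r}h_{\beta+\varepsilon_r-2\varepsilon_a}&&\text{if }\beta_r=0.
\end{align*}
\end{theorem}

In particular the Gram matrix and the values at $1^N=(1,\ldots,1)$ are
\[
\langle h_\beta,h_\gamma\rangle=\sum_\alpha[c_\alpha]_\beta[p_\alpha(\xi,0)]_\gamma,\qquad
h_\beta(1^N)=\sum_\alpha[c_\alpha]_\beta\prod_{a=1}^r
\frac{(Nk+1)_{\lfloor\alpha_a/2\rfloor}}{\lfloor\alpha_a/2\rfloor!}.
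\]
For $r=2$, parity shows that $h_{(n,\varepsilon)}$ is the planar harmonic $h_{n,\varepsilon}$ of \cite{DP}, divided by the constant $T_1^nT_2^\varepsilon h_{n,\varepsilon}$.

\subsection{Orthonormal bases:}
We recall the Jack basis from \cite{D6} and \cite[Chs.~8, 9]{DX}. For $\gamma\in\mathbf Z_+^N$ let $\zeta_\gamma(y)$ be the nonsymmetric Jack polynomial with leading term $y^\gamma$. It is a joint eigenfunction of the operators $\widehat T_iy_i-k\sum_{j<i}(ij)$, where $\widehat T_i$ are the type-$A$ Dunkl operators in $y$. Put
\begin{gather*}
H(\gamma,z)=\prod_{i=1}^N\prod_{j=1}^{\gamma_i}(\gamma_i-j+z+k\,l_{ij}),\\
l_{ij}=\#\{q>i:j\le\gamma_q\le\gamma_i\}+\#\{q<i:j\le\gamma_q+1\le\gamma_i\}.
\end{gather*}
The coefficients of $H(\gamma,k+1)\zeta_\gamma$ are polynomials in $k$ \cite{KS}. For fixed $m$ the polynomials $x_1\cdots x_m\zeta_\gamma(y)$ are orthogonal, with squared norms
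\begin{equation}\label{norm}
2^{2|\gamma|+m}(Nk+1)_{\gamma^+}(k_2)_{(\gamma+\varepsilon_1+\cdots+\varepsilon_m)^+}
\frac{H(\gamma,1)}{H(\gamma,k+1)} .
\end{equation}

Say that a polynomial has \emph{class} $E\subset\{1,\ldots,N\}$ if it is odd in $x_i$ for $i\in E$ and even in the other variables. Different classes are orthogonal. A permutation taking $\{1,\ldots,m\}$ to $E$ carries the polynomials above to an orthogonal basis of class $E$. Normalizing by \eqref{norm} gives an orthonormal basis $u_{n,1},\ldots,u_{n,d_n}$ of $\mathcal P_n$. We list it class by class, using for all $n$ one fixed order of the subsets in which larger subsets come first.

\begin{definition}
Let $\mathcal R$ be the real algebra of functions of the positive parameters generated by all $\ell^{1/2}$ and $\ell^{-1/2}$, where $\ell$ is a positive affine function of the parameters. A polynomial is in \emph{closed form} if its coefficients lie in $\mathcal R$.
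\end{definition}

The $u_{n,i}$ are in closed form, and the maps $\pi_j$ preserve this property. For a further parameter $s>0$ let $\mu_s$ be the probability measure on the unit ball with density proportional to $\Omega(x)(1-|x|^2)^{s-1}$.

\begin{theorem}\label{B}
For $f\in\mathcal P_n$ put
\[
\mathcal Bf=\sum_{j\le n/2}
\frac{\sqrt{2^n(t+s)_n}\,(t+n-2j)_j}{\sqrt{(s)_j(t+s+n-j-1)_j}}\,
{}_2F_1\Bigl(\genfrac{}{}{0pt}{}{-j,\ t+s+n-j-1}{t+n-2j};|x|^2\Bigr)\pi_jf .
\]
The polynomials $\mathcal Bu_{n,i}$, $1\le i\le d_n$, are in closed form and are an orthonormal basis of the orthogonal polynomials of degree $n$ for $\mu_s$. Those of class $\emptyset$, written in $y$, are an orthonormal basis of the orthogonal polynomials of degree $n/2$ on the simplex $\{y_i\ge0,\ \sum y_i\le1\}$, for the normalized weight
\[
\prod_iy_i^{k_1-1/2}\prod_{i<j}|y_i-y_j|^{2k}\Bigl(1-\sum_iy_i\Bigr)^{s-1}.
\]
\end{theorem}

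For the sphere define linear maps $L:\mathcal P_n\to\mathcal P_{n-2}$ and $J:\mathcal P_{n-2}\to\mathcal P_n$ by
\[
Lf=2\sum_{1\le j\le n/2}\sqrt{j(t+n-j-1)}\;|x|^{2j-2}\pi_jf,\qquad Ju_{n-2,i}=u_{n,i}.
\]

\begin{theorem}\label{C}
The series
\[
Y_{n,i}=\sqrt{2^n(t)_n}\,\sum_{m=0}^\infty\pi_0(JL)^mu_{n,i}\qquad(d_{n-2}<i\le d_n)
\]
converge geometrically, and the $Y_{n,i}$ are a basis of $\mathcal H_n$, orthonormal for $\mu_S$. Moreover:
\begin{enumerate}
\item $Y_{n,i}=\sqrt{2^n(t)_n}\,\pi_0f$ for any solution $f$ of $(1-JL)f=u_{n,i}$.
\item There is a nonzero $\Theta_n\in\mathcal R$ such that, wherever $\Theta_n\ne0$, each $\Theta_nY_{n,i}$ agrees with a polynomial in closed form.
\item If $n\le N$, the series terminate and the $Y_{n,i}$ are in closed form.
\end{enumerate}
\end{theorem}

When $k_1=\frac12$ there is a finite formula for class $\emptyset$ in every degree. This is the case of the weight $\prod_{i<j}|y_i-y_j|^{2k}$ on the simplex $\sum y_i=1$. Let primes refer to the $N-1$ variables $x'=(x_1,\ldots,x_{N-1})$ with parameters $(k,2k+\frac12)$.

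\begin{theorem}\label{D}
Let $k_1=\frac12$ and let $n$ be even. Let $\iota$ be the linear map $\zeta_\gamma(y')\mapsto\zeta_{(\gamma,0)}(y)$. Then
\[
f\longmapsto\sum_{j\le n/2}\sqrt{\frac{(t+n-j-1)_j}{j!}}\;\pi_0\,\iota\bigl(|x'|^{2j}\pi'_jf\bigr)
\]
is an isometry from the class $\emptyset$ of $\mathcal P_n'$ onto the class $\emptyset$ of $\mathcal H_n$. Hence it takes the $\zeta_\gamma(y')$, $|\gamma|=n/2$, to an orthogonal basis with the same norms.
\end{theorem}

\subsection{Invariant harmonics:}
The monic symmetric Jack polynomials $P_\lambda(y)$, with Jack parameter $1/k$, are an orthogonal basis of the $W_N$-invariant polynomials. They are in closed form, and at $k=0$ they reduce to the monomial symmetric functions $m_\lambda$. In terms of arm and leg lengths (see \cite{D6,DX}),
\begin{equation}\label{symnorm}
\|P_\lambda(y)\|^2=4^{|\lambda|}(Nk)_\lambda(k_2)_\lambda
\prod_{z\in\lambda}\frac{a(z)+1+k\,l(z)}{a(z)+k+k\,l(z)} .
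\end{equation}
Theorem \ref{B}, and Theorem \ref{C} apart from (3), hold for invariant polynomials with the same proofs, the normalized $P_\lambda$ replacing the $u_{n,i}$. In this setting no other construction can always avoid the extra denominator.

\begin{theorem}\label{E}
Let $N=6$. The two-dimensional space of $W_6$-invariant elements of $\mathcal H_8$ has no orthonormal basis in closed form.
\end{theorem}

\section{Symbolic Calculus}

We first trade $T_a$ for an operator in $w$, and then turn that operator into multiplication by $\xi_a$. Let $D_a^w$ denote $D_a$ acting in the variables $w$, and put
\[
R_a=\frac{2k_2}{w_a}-D_a^w .
\]
This operator preserves the polynomials in $w_1^{-1},\ldots,w_r^{-1}$ and raises their degree by one.

\subsection{Action of $T_i$ on the generating function:}

\begin{proposition}\label{kernel}
$T_aF=R_aF$ for $a\le r$, and $T_iF=0$ for $i>r$.
\end{proposition}

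\begin{proof}
Write $F=KM$ with $K=\prod_aw_a/(w_a-x_a)$. The factor $M$ is invariant under all reflections in $x$ and in $w$, and
\[
\frac{\partial\log M}{\partial x_i}=k\sum_{b\le r}\sum_\epsilon\frac{\epsilon}{w_b-\epsilon x_i},\qquad
\frac{\partial\log M}{\partial w_a}=\frac{2Nk}{w_a}-k\sum_{i\le N}\sum_\epsilon\frac1{w_a-\epsilon x_i}.
\]
Let $b\le r<i$. The reflection $\sigma_{bi}^\epsilon$ multiplies $K$ by $(w_b-x_b)/(w_b-\epsilon x_i)$, so
\begin{equation}\label{far}
\frac{(1-\sigma^\epsilon_{bi})K}{(x_b-\epsilon x_i)K}=\frac1{w_b-\epsilon x_i}.
\end{equation}
Since $x_i-\epsilon x_b=-\epsilon(x_b-\epsilon x_i)$, the difference terms of $T_iF/F$ cancel $\partial\log M/\partial x_i$. Thus $T_iF=0$.

Now compute $(T_a+D_a^w)F/F$ for $a\le r$. The derivatives of $K$ contribute $1/w_a$. By \eqref{far}, the reflections $\sigma_{ai}^\epsilon$ with $i>r$ cancel the terms with $i>r$ in $\partial\log M/\partial w_a$. For $b\le r$, $b\ne a$, the reflection $\sigma_{ab}^\epsilon$ has the same effect on $K$ whether it acts on $x$ or on $w$, namely
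\[
\frac{(1-\sigma_{ab}^\epsilon)K}{K}
=-\epsilon\frac{(w_a-\epsilon w_b)(x_a-\epsilon x_b)}{(w_a-\epsilon x_b)(w_b-\epsilon x_a)} .
\]
The two corresponding difference terms add up to
\[
\frac{k}{w_a-\epsilon x_b}-\frac{k\epsilon}{w_b-\epsilon x_a},
\]
and cancel the terms with index $b$ in the two derivatives of $\log M$. What remains of those derivatives is $2Nk/w_a-2k/(w_a+x_a)$. Finally the sign changes of $x_a$ and of $w_a$ contribute
\[
\frac{2k_1}{w_a+x_a}+(k_1-k)\Bigl(\frac2{w_a}-\frac2{w_a+x_a}\Bigr).
\]
The total is $(1+2Nk+2k_1-2k)/w_a=2k_2/w_a$.
\end{proof}

\subsection{The coefficients:}
For $I\subset\{1,\ldots,r\}$ let $\xi_I=\prod_{a\in I}\xi_a$, and let $\xi_*=\xi_1\cdots\xi_r$. For $a\in I$ and real $\mu$, the definition of $D_a$ gives
\begin{align}
D_a(\theta^\mu\xi_*\xi_I)&=\bigl(\mu+2+2k(r-\#I)\bigr)\theta^\mu\xi_*\xi_{I\setminus a},\label{b1}\\
D_a(\theta^\mu\xi_I)&=\bigl(\mu+1+2(k_1-k)+2k(r-\#I)\bigr)\theta^\mu\xi_{I\setminus a}.\label{b2}
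\end{align}
Indeed $\sigma_{ab}^\epsilon$ fixes these functions when $b\in I$, and the two reflections with a given $b\notin I$ together contribute $2k$. Apply \eqref{b1} $r$ times and then \eqref{b2} $r$ times, with $\mu=\nu+2m$. The result is
\[
D_1^2\cdots D_r^2\,\theta^{\nu+2m+2}
=4^r\prod_{i=0}^{r-1}(Nk+1-ik+m)(k_2-ik+m)\;\theta^{\nu+2m}.
\]
(Compare \cite{Br} for identities of this kind.) Hence \eqref{rod} does not depend on $m$, and $c_0=1$. Since $\theta^{-\nu}D_a\theta^\nu=D_a+\nu/\xi_a$, each $c_\alpha$ is a Laurent polynomial, homogeneous of degree $|\alpha|$. Let $\Phi$ be the linear map $w^{-\alpha}\mapsto c_\alpha$.

\begin{proposition}\label{Phi}
$\Phi R_a=\xi_a\Phi$ for $1\le a\le r$.
\end{proposition}

\begin{proof}
Write $D_a=\partial_a+\sum_vk_vv_a(1-\sigma_v)/(v\cdot\xi)$, the sum being over positive roots, and put $\delta_vf=(f-\sigma_vf)/(v\cdot w)$. For a polynomial $f(w)$,
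\[
[f(D),\xi_a]=(\partial_af)(D)+\sum_vk_vv_a(\delta_vf)(D)\,\sigma_v .
\]
For linear $f$ this is immediate from the definition. It passes to products because $\delta_v(fg)=f\,\delta_vg+(\delta_vf)\,\sigma_vg$. Applied to the invariant function $\theta^\mu$ it gives
\[
\xi_af(D)\theta^\mu=f(D)(\xi_a\theta^\mu)-(D_a^wf)(D)\theta^\mu .
\]
Take $\mu=\nu+2m$ and $f=(w_1\cdots w_r)^{2m}w^{-\alpha}$ with $2m>|\alpha|$. By \eqref{b2}, $D_a(\xi_a\theta^\mu)=(2k_2+2m)\theta^\mu$. Since $w_a$ divides $f$, the right side is $g(D)\theta^\mu$ with
\[
g=\frac{2k_2+2m}{w_a}f-D_a^wf=(w_1\cdots w_r)^{2m}R_aw^{-\alpha}.
\]
Divide by $\theta^\nu$ and by the denominator in \eqref{rod}.
\end{proof}

\subsection{Proof of Theorem \ref{A}:}
Let $G_n(x,\xi)=\sum_{|\alpha|=n}c_\alpha(\xi)p_\alpha(x)$, the image under $\Phi$ of the part of $F$ of degree $n$ in $x$. By the two propositions,
\begin{equation}\label{eig}
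G_0=1,\qquad T_aG_n=\xi_aG_{n-1}\quad(a\le r),\qquad T_iG_n=0\quad(i>r).
\end{equation}
Therefore $\langle f,G_n(\cdot,\xi)\rangle=f(\xi,0)$ for $f\in\mathcal P_n$. So $G_n=\sum_iu_{n,i}(x)u_{n,i}(\xi,0)$ is a homogeneous component of the Dunkl kernel, and is a polynomial in $\xi$. Its coefficients with respect to $\xi$ are biorthogonal to the monomials of degree $n$ in $x_1,\ldots,x_r$, hence independent. They lie in the span of the equally numerous $p_\alpha$. It follows that the $p_\alpha$ are independent, and then that the $c_\alpha$ are polynomials.

Now $h_\beta=[G_n]_\beta$, so $\langle f,h_\beta\rangle=[f(\xi,0)]_\beta$. By adjointness, $\mathcal H_n^{(r)}$ is the orthogonal complement in $\mathcal P_n$ of the ideal $(|x|^2,x_{r+1},\ldots,x_N)$. The functionals $f\mapsto[f(\xi,0)]_\beta$ are a basis of the functionals on $\mathcal P_n$ which vanish on this ideal. Thus the $h_\beta$ are a basis of $\mathcal H_n^{(r)}$. The formulas for $T_ah_\beta$ follow on reducing \eqref{eig} by $\xi_r^2\equiv-\sum_{a<r}\xi_a^2$. \qed

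\section{Orthogonality properties of the harmonic polynomials}

\subsection{The ball and the simplex:}
We prove Theorem \ref{B}. Let $n=m+2j$, and let $q_{j,m}(|x|^2)$ be the ${}_2F_1$ in the definition of $\mathcal B$. It is the Jacobi polynomial of degree $j$ for the beta distribution with parameters $(t+m,s)$, and its mean square for that distribution is
\[
\frac{j!\,(s)_j(t+s+n-j-1)_j}{(t+m)_j(t+s+m)_{2j}} .
\]
Under $\mu_s$ the variable $|x|^2$ has the beta distribution with parameters $(t,s)$, and $x/|x|$ is independent of it with law $\mu_S$. So by \eqref{sph} the spaces $q_{j,m}\mathcal H_m$ are mutually orthogonal. Those with $m+2j\le n$ span the polynomials of degree at most $n$. The $m$th moment of $|x|^2$ is $(t)_m/(t+s)_m$, so for $h\in\mathcal H_m$
\[
\int(q_{j,m}h)^2d\mu_s=\frac{j!\,(s)_j(t+s+n-j-1)_j}{2^m(t+m)_j(t+s)_n}\,\|h\|^2 .
\]
Multiplying by the square of the coefficient in $\mathcal B$ and using \eqref{sl2}, we get
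\[
\int\bigl(\mathcal B(|x|^{2j}h)\bigr)^2d\mu_s=4^jj!(t+m)_j\|h\|^2=\bigl\||x|^{2j}h\bigr\|^2 .
\]
Hence $\mathcal B$ is an isometry of $\mathcal P_n$ onto the orthogonal polynomials of degree $n$. It preserves closed form and commutes with $W_N$. The statement for the simplex follows by substituting $y_i=x_i^2$. \qed

\subsection{The sphere:}
We prove Theorem \ref{C}. The map $J$ is an isometry, and \eqref{sl2} gives
\begin{equation}\label{pyth}
\|f\|^2=\|\pi_0f\|^2+\|Lf\|^2\qquad(f\in\mathcal P_n).
\end{equation}
So $M=JL$ is a contraction. Let $\mathcal C$ be the span of the $u_{n,i}$ with $i>d_{n-2}$. This is the orthogonal complement of the range of $J$.

After complexification, $Mf=zf$ with $|z|=1$ implies $M^*f=\bar zf$. The span $\mathcal U$ of all such eigenvectors therefore reduces $M$, and $M$ has spectral radius less than $1$ on $\mathcal U^\perp$. As $\mathcal U$ lies in the range of $J$, we have $\mathcal C\subset\mathcal U^\perp$. So for $c\in\mathcal C$ the series $\sum_mM^mc$ converges geometrically to a solution of
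\[
f=c+JLf .
\]
Every solution of this equation satisfies $\|f\|^2=\|c\|^2+\|Lf\|^2$. By \eqref{pyth}, $\|\pi_0f\|=\|c\|$. The case $c=0$ shows that $\pi_0f$ depends only on $c$. Thus $c\mapsto\pi_0f$ is a linear isometry from $\mathcal C$ to $\mathcal H_n$. It is onto, because both spaces have dimension $d_n-d_{n-2}$. With \eqref{sph} this proves the main assertion and (1).

The ring $\mathcal R$ consists of analytic functions on a connected set, so it is a domain. The matrix of $1-M$ in the basis $u_{n,i}$ has entries in $\mathcal R$. Let $\Theta_n$ be a nonzero minor of the largest possible order. Wherever $\Theta_n\ne0$, Cramer's rule solves the consistent system in (1) with denominator $\Theta_n$. This proves (2).

For (3) let $\mathcal P_n^E$ be the class $E$ of $\mathcal P_n$. If $\#E=n-2q$, its dimension is $v_q=\binom{N+q-1}{q}$, and $\dim\mathcal P^E_{n-2}=v_{q-1}$, with $v_{-1}=0$. Since $n\le N$, for each $j$ with $0\le j<q$ there is a subset of cardinality $n-2j$, and it precedes $E$. Summing nonnegative terms over all $E'$ which precede $E$, we obtain
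\[
\sum_{E'<E}\bigl(\dim\mathcal P_n^{E'}-\dim\mathcal P_{n-2}^{E'}\bigr)
\ge\sum_{j<q}(v_j-v_{j-1})=\dim\mathcal P_{n-2}^E .
\]
By the way the bases are listed, this says that $J\mathcal P^E_{n-2}\subset\bigoplus_{E'<E}\mathcal P_n^{E'}$. The map $L$ preserves classes. Hence $M$ is strictly block triangular, and so nilpotent. \qed

\subsection{The case $k_1=\frac12$:}
We prove Theorem \ref{D}. Here $k_2=(N-1)k+1$, $k_2'=Nk+1$ and $t'=t-1$. On passing from $N-1$ to $N$ variables, the two Pochhammer symbols in \eqref{norm} (with $m=0$) are exchanged, and $H(\gamma,z)$ is unchanged. So $\iota$ is an isometry.

Setting $y_N=0$ sends $\zeta_{(\gamma,0)}$ to $\zeta_\gamma$ and annihilates the other nonsymmetric Jack polynomials \cite{KS}. Thus on class $\emptyset$ the adjoint of $\iota$ is restriction to $x_N=0$. Restriction intertwines multiplication by $|x|^2$ and by $|x'|^2$, whence $\Delta_B\iota=\iota\Delta_B'$. Since $\pi_0$ is an orthogonal projection, \eqref{proj} gives
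\[
\langle\pi_0\iota f,\pi_0\iota g\rangle
=\sum_i\frac{\langle(\Delta_B')^if,(\Delta_B')^ig\rangle'}{4^ii!(2-t-n)_i}.
\]
The spaces $|x'|^{2j}\mathcal H'_{n-2j}$ are mutually orthogonal for this form. On the $j$th of them \eqref{sl2} gives $\|(\Delta'_B)^if\|^2=4^i(-j)_i(2-t-n+j)_i\|f\|^2$. By the Chu--Vandermonde sum,
\[
\frac{\|\pi_0\iota f\|^2}{\|f\|^2}
={}_2F_1\Bigl(\genfrac{}{}{0pt}{}{-j,\ 2-t-n+j}{2-t-n};1\Bigr)=\frac{j!}{(t+n-j-1)_j}.
\]
So the stated map is an isometry. It is onto because the dimensions agree. \qed

\subsection{Invariant harmonics:}
We prove Theorem \ref{E}. By \eqref{sph} it makes no difference which of the two inner products is used. Take $k$ and $b=k_2$ as the parameters, so $t=6b$. The sign $\doteq$ means equality up to a nonzero numerical factor.

\subsubsection{A binary quadratic form}
Let $\mathcal S_d$ be the space of symmetric polynomials of degree $d$ in $y$. Modulo $|x|^2$, each $f\in\mathcal S_4$ is a linear form $\tilde f$ in
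\[
X=\sum y_i^4,\qquad Z=\Bigl(\sum y_i^2\Bigr)^2-2\sum y_i^4 .
\]
Put $\chi(z)=(z+2)(z+3)(z-2k)(z-3k)(z-k+1)$ and $\Lambda=b(b+1)(b-k)\chi(b)$, and define
\[
Q=960\cdot4^4\Lambda\sum_{|\lambda|=4}\frac{\tilde P_\lambda^2}{\|P_\lambda\|^2}
=AX^2+2BXZ+CZ^2,\qquad\delta=B^2-AC .
\]
Each $(b)_\lambda$ divides $\Lambda$. So $A,B,C$ are polynomials in $b$ of degree at most $4$, with coefficients rational in $k$ and regular at $k=0$. The sum defining $Q$ is the same for every orthogonal basis of $\mathcal S_4$. Hence for any orthonormal basis $g_1,g_2$ of the invariant harmonics,
\begin{equation}\label{sq}
Q\doteq\Lambda(\tilde g_1^2+\tilde g_2^2).
\end{equation}

At $k=0$ we have $P_\lambda=m_\lambda$ and $\|y^\gamma\|^2=4^{|\gamma|}\prod_i\gamma_i!(b)_{\gamma_i}$, which gives
\[
\begin{array}{c|ccccc}
\lambda&(4)&(3,1)&(2,2)&(2,1,1)&(1^4)\\ \hline
\tilde m_\lambda&X&-X&(X+Z)/2&-Z/2&Z/8\\
4^{-4}\|m_\lambda\|^2&144(b)_4&180\,b(b)_3&60(b)_2^2&120\,b^2(b)_2&15\,b^4
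\end{array}
\]
With a subscript $0$ for values at $k=0$, we find
\begin{gather*}
A_0=8b^2(2b^2+6b+5),\qquad B_0=4b^2(b+2)(b+3),\\
C_0=(b+2)(b+3)(7b^2+4b+1),\\
\delta_0=-8b^2(b+1)^2(b+2)(b+3)(2b+1)(6b+5).
\end{gather*}

\begin{lemma}\label{disc}
We have
\[
\delta=\frac{-8\,\chi(b)(b+1)(2b+1)(6b+5)}{(6k+1)^2(2k+1)(3k+1)(5k+1)} .
\]
No substitution $b=ck+c'$, with $c,c'\in\mathbf C$, makes $\delta$ a nonzero square in $\mathbf C(k)$.
\end{lemma}

\begin{proof}
By \eqref{sq}, $\delta\doteq\Lambda^2/\Gamma$, where $\Gamma$ is the Gram determinant of $\pi_0X,\pi_0Z$. The Gram determinant of the $m_\lambda$ in $\mathcal S_d$ is $\Gamma_d=\prod_{|\lambda|=d}\|P_\lambda\|^2$, by unitriangularity. The hook quotients in \eqref{symnorm} multiply to a numerical multiple of $k^{-12}$ for $d=4$, and of $k^{-6}$ for $d=3$. Therefore
\[
\Gamma_4/\Gamma_3\doteq k^{-6}\,\Pi(6k)\Pi(b),\qquad\Pi(z)=z^2(z+1)^2(z-k)^2\chi(z).
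\]
The space $\mathcal S_3$ is spanned by radial multiples of invariant harmonics of degrees $6,4,0$. By \eqref{sl2}, the operator $\frac14\Delta_B|x|^2$ has the eigenvalues $t+6$, $2(t+5)$, $4(t+3)$ on it. Splitting off $|x|^2\mathcal S_3$ from $\mathcal S_4$ gives $\Gamma_4\doteq\Gamma\,\Gamma_3\,(t+6)(t+5)(t+3)$. This proves the formula, the constant being fixed by $\delta_0$.

Suppose that
\[
\chi(b)(b+1)(2b+1)(6b+5)\cdot(2k+1)(3k+1)(5k+1)
\]
becomes a nonzero square. Its degree in $k$ is $11$ unless $c\in\{0,1,2,3\}$. If $c=0$, then $\{c'/2,c'/3,c'+1\}=\{-\frac12,-\frac13,-\frac15\}$, which is impossible. If $c\in\{1,2,3\}$, there are ten nonconstant linear factors. The five factors $b+1$, $b+2$, $b+3$, $2b+1$, $6b+5$ have distinct zeros, so each of the other five shares its zero with one of them. Then $b\in\frac16\mathbf Z$ both at $k=-\frac13$ and at $k=-\frac15$. But these two values of $b$ differ by $2c/15\notin\frac16\mathbf Z$.
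\end{proof}

\subsubsection{A Pell equation}
Let $\mathcal O=\mathbf C(k)[b,v]$ with $v^2=\delta$, and let a bar denote $v\mapsto-v$. As $\delta$ is squarefree in $b$, the ring $\mathcal O$ is a Dedekind domain and $A,B,C$ are coprime. So the ideal $I=(A,B+v)$ satisfies $I\bar I=A\cdot(A,B,C,v)=(A)$.

\begin{lemma}\label{pell}
If $g_1,g_2$ are in closed form, there are $m\ge1$ and $g\in\mathcal O$ with
\[
g\bar g=A^{2m},\qquad g\,(B-v)^{2m}\in A^{2m}\mathcal O .
\]
\end{lemma}

\begin{proof}
Form $\mathcal O'$ from $\mathcal O$ by inverting all $b-ck-c'$. By \eqref{sq},
\[
Q=(\rho X+\rho'Z)(\sigma X+\sigma'Z)
\]
with $\rho,\rho',\sigma,\sigma'\in\mathcal R[\sqrt{-1}]$, and we may identify $v$ with $(\rho\sigma'-\rho'\sigma)/2$. These four coefficients lie in the integral closure $\mathcal O''$ of $\mathcal O'$ in a finite field extension, of degree $m$, say. Since $v$ is a unit of $\mathcal O'$, the elements $\sigma,\sigma'$ generate the unit ideal. From $A=\rho\sigma$ and $B+v=\rho\sigma'$ we get $I\mathcal O''=\rho\mathcal O''$. Taking norms shows that $I^m\mathcal O'$ has a generator $f$.

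Thus $f\mathcal O=I^m\mathfrak a$, where the fractional ideal $\mathfrak a$ involves only primes above elements $b-ck-c'$. By Lemma \ref{disc} none of these elements splits, so $\bar{\mathfrak a}=\mathfrak a$. Therefore $g=A^mf/\bar f$ generates $I^{2m}$. Both assertions follow, the second because $B-v\in\bar I$.
\end{proof}

\subsubsection{Specialization to $k=0$}
Assume that such a $g=U+Vv$ exists, with $U,V\in\mathbf C(k)[b]$. Then $U^2-\delta V^2=A^{2m}$. The leading coefficient of $\delta$ is not a square in $\mathbf C(k)$, so the leading terms on the left cannot cancel. Hence $\deg U\le4m$ and $\deg V\le4m-4$. Likewise $U$ and $V$ are regular at $k=0$: otherwise the most polar terms would show that $\delta_0$ is a square in $\mathbf C(b)$. Since $A_0\ne0$, Gauss's lemma shows that the element $g(B-v)^{2m}/A^{2m}$ of $\mathcal O$ is regular at $k=0$ too. So both relations of Lemma \ref{pell} persist at $k=0$.

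The smooth projective model of $v^2=\delta_0$ is the elliptic curve
\[
\mathcal E:\ \eta^2=(u+28)(u+36)(u-42),\qquad
u=\frac{-42}{b+2},\quad\eta=\frac{21v}{b(b+1)(b+2)^2},
\]
on which the bar acts as negation. The function $\phi=g_0/A_0^m$ satisfies $\phi\bar\phi=1$. It is regular away from the zeros of $A_0$, including above $b=\infty$ by the degree bounds. At every point where $b$ is finite,
\begin{equation}\label{ord}
\operatorname{ord}\phi\ge m\operatorname{ord}A_0-2m\operatorname{ord}(B_0-v).
\end{equation}
At the two points above $b=0$ we have $\operatorname{ord}A_0=2$ and $\operatorname{ord}(B_0-v)=1$, so $\phi$ is regular there as well. Because $\phi\bar\phi=1$, its zeros and poles all lie above $2b^2+6b+5=0$.

Let $S_\pm$ be the points with $b=(-3\pm\sqrt{-1})/2$ and $v=-B_0$. By \eqref{ord}, $\phi$ has order at least $m$ at $S_\pm$. It has order at least $-m$ at $\bar S_\pm$, since $g_0$ is regular there. These orders add up to zero, so
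\[
\operatorname{div}\phi=m\bigl((S_+)+(S_-)-(\bar S_+)-(\bar S_-)\bigr).
\]
Hence $S=S_++S_-$ has finite order in the group of $\mathcal E$.

In the coordinates $(u,\eta)$ we have $S_\pm=(-42\pm42\sqrt{-1},-420)$. The line $\eta=-420$ meets $\mathcal E$ again at $u=62$, so $S=(62,420)$. The tangent at $S$ has slope $629/42$, and so
\[
u(2S)=(629/42)^2-146\notin\mathbf Z .
\]
By the Nagell--Lutz theorem \cite{ST}, a nonzero rational point of finite order on a smooth curve $\eta^2=u^3+a_2u^2+a_4u+a_6$ with integer coefficients has integer coordinates. This contradiction proves Theorem \ref{E}. \qed

\section{Discussion}

Theorem \ref{B} and the main assertion of Theorem \ref{C} use only \eqref{sph}--\eqref{proj} and an orthonormal basis of $\mathcal P_n$. They therefore apply also to the sphere and ball for the symmetric group acting on $\mathbf R^N$, with the normalized $\zeta_\gamma(x)$ and $t=N(1+(N-1)k)/2$.

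\subsection{Application:}
Consider the spin Calogero model of type $B$ with frequency $\omega$ and ground state $\psi=\Omega^{1/2}e^{-\omega|x|^2/2}$. As explained in \cite[\S5.1]{DP}, the functions
\[
L_j^{(n+t-1)}(\omega|x|^2)\,Y_{n,i}(x)\,\psi(x)
\]
are eigenfunctions with eigenvalue $2\omega(n+2j+t)$, where $L_j^{(c)}$ is the Laguerre polynomial. By Theorem \ref{C} they form a complete orthogonal system in which the radial and angular variables are separated.

\subsection{Further work:}
Two questions are not settled here. For $2<r<N$ we have a basis of $\mathcal H_n^{(r)}$ and its Gram matrix, but no orthogonal basis, and we do not claim that the $Y_{n,i}$ respect these subspaces. Also, Theorem \ref{E} rules out a general closed form only for bases which contain a basis of the invariants. We do not know whether, for $n>N$ and general $k_1$, the whole of $\mathcal H_n$ always has an orthonormal basis in closed form which mixes the symmetry types.

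\end{document}
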